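\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lh}{\widehat{\mathcal{L}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Algebraic integration for Mahler measure\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
Lal\'in expressed certain three-variable Mahler measures through the trilogarithm by applying Stokes' theorem twice, and conjectured the analogous formula in $n$ variables. We settle this conjecture. As stated, it is false: for $n\geq4$ its hypotheses hold, with predicted value zero, for a polynomial whose measure is an elliptic L-value. It is true for every $n$ when the successive primitives are regular along the domains of integration. For arbitrary primitives we describe the domains algebraically and prove a corrected formula, in which polylogarithms of weights between $(n+1)/2$ and $n$ are evaluated on elements of Bloch groups. In three variables we evaluate the measure of every exact polynomial over $\Qb$ up to integrals on curves of positive genus.
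\end{abstract}

\section{Introduction}

For a nonzero polynomial $P\in\C[x_1,\dots,x_n]$, the Mahler measure is the mean value
\[
m(P):=\frac{1}{(2\pi\ii)^n}\int_{\TT^n}\log|P|\,\frac{\dd x_1}{x_1}\cdots\frac{\dd x_n}{x_n}
\]
over the unit torus. It is often a special value of a polylogarithm. The first instance is Smyth's formula \cite{S}, which in terms of the Bloch--Wigner dilogarithm reads
\begin{equation}\label{smyth}
m(1+x+y)=\frac{1}{\pi}D(\e^{\pi\ii/3}).
\end{equation}
Deninger \cite{D} wrote $m(P)-m(P^*)$, where $P^*$ is the leading coefficient of $P$ in $x_n$, as the integral of a regulator form over a chain $\Gamma$ in $V=\{P=0\}$. Rodriguez-Villegas \cite{RV} and Boyd and Rodriguez-Villegas \cite{BRV} explained formulas like (\ref{smyth}) by the exactness of this form.

Building on an idea of Maillot, Lal\'in \cite{L} proposed to iterate the argument. Suppose that $\Gamma$ and its successive boundaries lie in varieties $S_1=V,S_2,\dots,S_{n-1}$, and that in the polylogarithmic complexes of their function fields one can solve
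\begin{equation}\label{cond}
x_n\wedge x_1\wedge\dots\wedge x_{n-1}=\delta\Delta_1,\qquad \Delta_k|_{S_{k+1}}=\delta\Delta_{k+1}\quad(1\leq k\leq n-2).
\end{equation}
The expected conclusion is, up to conventions of sign,
\begin{equation}\label{concl}
m(P)-m(P^*)=\frac{\Lh_n(\xi)}{(2\pi\ii)^{n-1}},
\end{equation}
where $\Lh_n$ is the one-valued polylogarithm and $\xi$ is the value of $\Delta_{n-1}$ on the last boundary. She assumes that $P$ is real and nonreciprocal, and asks that the second condition in (\ref{cond}) hold for each term of $\Delta_k$ separately. For $n=3$ this is her main theorem \cite[\S4]{L}. For general $n$ it is her conjecture \cite[\S6]{L}, and the algebraic description of the boundaries is left there as an open problem.

Later work has concentrated on the first application of Stokes' theorem. Guilloux and March\'e \cite{GM} studied exact polynomials in two variables. Lal\'in \cite{L2} and Trieu \cite{T1} treated three-variable polynomials for which $S_2$ has genus one, and found dilogarithms coming from residues. Trieu \cite{T2} carried out the first step for all $n$. Her general results assume that $\Gamma$ and $\partial\Gamma$ avoid the singularities of $S_1$ and $S_2$. Brunault and Pengo have announced a cohomological approach to successive exactness \cite{Pe}. Brunault \cite{Br} proved that
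\begin{equation}\label{brunault}
m((1+x)(1+y)+z)=-2\mathrm{L}'(E_{15},-1)>0,
\end{equation}
where $E_{15}$ is an elliptic curve of conductor $15$.

Our aim is to decide when (\ref{concl}) holds and what replaces it otherwise. We prove the following.
\begin{itemize}
\item Conditions (\ref{cond}), even term by term, do not imply (\ref{concl}) for any $n\geq3$ (Section \ref{ex3} and Theorem \ref{counter}). In particular, the three-variable theorem needs a regularity assumption, which its proof uses tacitly.
\item If each $\Delta_k$ is regular along its domain of integration, then (\ref{concl}) holds for every $n\geq3$ and $\xi$ lies in the Bloch group (Theorem \ref{regular}). The polynomial may be complex, reciprocal or singular, and nothing is required term by term.
\item The successive domains are given by explicit residues of rational differential forms (Proposition \ref{domains}). If the process can be carried out on them, with primitives having arbitrary singularities, then
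\[
m(P)-m(P^*)=\sum_{\frac{n+1}{2}\leq k\leq n}\frac{\Lh_k(\xi_k)}{(2\pi\ii)^{k-1}},\qquad \delta\xi_k=0,
\]
with explicit $\xi_k$ (Theorem \ref{main}).
\item For $n=3$ and algebraic coefficients, the first condition in (\ref{cond}) alone reduces $m(P)-m(P^*)$ to trilogarithms, dilogarithms times angles, and integrals on curves of positive genus (Theorem \ref{three}). The second condition is therefore only needed on those curves.
\end{itemize}
The main tool is a Stokes formula for Goncharov's regulator forms on real varieties (Theorem \ref{stokes}). The integrals in it may diverge. A general theory of regularized Stokes formulas is due to Dupont, Panzer and Pym \cite{DPP}. We give a direct construction by analytic continuation, because we need it to be invariant under blowing up.

\section{Background}

Here we fix notation and state the results that we quote. Multiplicative groups, polylogarithmic groups and $K$-groups are always tensored with $\Q$.

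\subsection{Polylogarithms}

For $k\geq2$, let $\LL_k(x)$ be the real part ($k$ odd) or the imaginary part ($k$ even) of
\[
\sum_{j=0}^{k-1}\frac{2^jB_j}{j!}\log^j|x|\,\Li_{k-j}(x),
\]
where the $B_j$ are the Bernoulli numbers. This function is one-valued and continuous on $\PP^1(\C)$, and $\LL_k(1/x)=\LL_k(\bar x)=(-1)^{k-1}\LL_k(x)$. We put $D=\LL_2$, and $\Lh_k=\LL_k$ for odd $k$, $\Lh_k=\ii\LL_k$ for even $k$.

Near $0$, $\LL_k$ is a polynomial in $\log|x|$ whose coefficients are real analytic and vanish at $0$. Near $1$ it has the form $a(x)+b(x)\log|1-x|$, with $a,b$ real analytic and $b(1)=0$. Indeed, the coefficient of $\arg(1-x)$ must vanish because $\LL_k$ is one-valued.

\subsection{Polylogarithmic motivic complexes}

For a field $F$ of characteristic zero, Goncharov \cite{G1,G2} defines a group $\B_k(F)$ generated by symbols $\{f\}_k$, $f\in\PP^1(F)$, with $\{0\}_k=\{\infty\}_k=0$ and $\{1\}_2=0$. The group $\B_2(F)$ is presented by the five-term relations
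\begin{equation}\label{five}
\{b\}_2-\{a\}_2=\left\{\frac ba\right\}_2-\left\{\frac{1-1/a}{1-1/b}\right\}_2+\left\{\frac{1-a}{1-b}\right\}_2 .
\end{equation}
The complex $\B_F(w)$ of weight $w$ has terms
\[
\B_F^{p+1}(w)=\B_{w-p}(F)\otimes{\textstyle\bigwedge^p}F^*\quad(0\leq p\leq w-2),\qquad \B_F^w(w)={\textstyle\bigwedge^w}F^*.
\]
Its differential is zero on terms with $f=0,1,\infty$, and otherwise
\[
\delta(\{f\}_k\otimes G)=\{f\}_{k-1}\otimes f\wedge G\quad(k\geq3),\qquad \delta(\{f\}_2\otimes G)=f\wedge(1-f)\wedge G.
\]
The kernel of $\delta$ in $\B_k(F)$ is the \emph{Bloch group} of weight $k$. In a term $\{f\}_k\otimes g_1\wedge\dots\wedge g_p$ we call $f$ the \emph{argument} and the $g_j$ the \emph{factors}. A term of top degree has only factors.

For a discrete valuation with uniformizer $t$, the reduction $\{f\}_k\mapsto\{\bar f\}_k$ is well defined on $\B_k(F)$. Write an element of $\B_F(w)$ as $\alpha_0+\alpha_1\wedge t$, where all factors of $\alpha_0$ and $\alpha_1$ are units. The reductions of $\alpha_0$ and $\alpha_1$ are its \emph{specialization} and its \emph{residue}. Both operations commute with $\delta$.

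\begin{thm}[Rudenko \cite{R}]\label{rud}
For $w\geq3$, the residues give an exact sequence
\[
0\to H^{w-1}(\B_F(w))\to H^{w-1}(\B_{F(t)}(w))\to\bigoplus_{p}H^{w-2}(\B_{F(p)}(w-1))\to0,
\]
where $p$ runs over the closed points of the affine line over $F$.
\end{thm}

\subsection{Regulators}

For $a\geq2$ and $j\geq1$, put
\begin{align*}
\Lh_{a,j}(f)&=\Lh_a(f)\log^{j-1}|f|\dd\log|f|,\\
\Lh_{1,j}(f)&=\log^{j-1}|f|\,(\log|f|\dd\log|1-f|-\log|1-f|\dd\log|f|).
\end{align*}

\begin{thm}[Goncharov {\cite[\S2]{G2}}]\label{gon}
Let $F$ be the function field of a complex variety. There are linear maps $\eta$ from $\B_F^{p+1}(w)$ to $p$-forms at the generic point, with values in $\ii^{w-1}\R$, such that $\eta(\{f\}_w)=\Lh_w(f)$ and $\dd\eta(\alpha)=\eta(\delta\alpha)$ for $\alpha$ of degree less than $w$. They have the shape
\begin{equation}\label{shape}
\eta(\{f\}_k\otimes G)=\Lh_k(f)\,Q_0(G)+\sum_{j=1}^{k-1}\Lh_{k-j,j}(f)\wedge Q_j(G),\qquad \eta(G)=Q(G),
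\end{equation}
where $Q$ and the $Q_j$ are explicit alternating multilinear expressions, with rational coefficients, in $\log|g|$, $\dd\log|g|$ and $\ii\dd\arg g$ for the factors $g$ of $G$.
\end{thm}

We have reversed Goncharov's sign in both the last $\delta$ and the last $\eta$, so that $Q(g)=\log|g|$. The resulting formulas for $\eta$ are displayed in \cite[\S2.3]{L}. One reads from them that on any submanifold where $|u|=1$,
\begin{equation}\label{unit}
\eta(\alpha\wedge u)=\eta(\alpha)\wedge\ii\dd\arg u .
\end{equation}
In low weight, $\eta(f\wedge g)=\ii(\log|f|\dd\arg g-\log|g|\dd\arg f)$ and
\begin{equation}\label{omega}
\eta(\{f\}_2\otimes g)=-D(f)\dd\arg g-\tfrac13\log|g|\,\Lh_{1,1}(f).
\end{equation}

\section{The domains of integration}

Each domain will be an open part of the real locus of a variety over $\R$. Its boundary then lies in a divisor of the same kind, and the construction can be repeated.

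\subsection{Frames}

A \emph{real variety} will be a smooth, projective, geometrically irreducible variety $X$ over $\R$. Let $d$ be its dimension and $\sigma$ the conjugation of $\C(X)$. For $\alpha$ of weight $w$ put
\[
\alpha^+=\tfrac12\left(\alpha+(-1)^{w-1}\sigma\alpha\right).
\]
On $X(\R)$ we have $\eta(\sigma\alpha)=\overline{\eta(\alpha)}$ by (\ref{shape}), hence $\eta(\alpha)=\eta(\alpha^+)$. On Maillot's variety this is the symmetrization used in \cite{T1,T2}.

Let $\Sigma$ be a $\sigma$-stable divisor with simple normal crossings on $X_\C$, let $U$ be its complement, and let $\mathcal U=\mathcal O(U_\C)^*\otimes\Q$. A \emph{face} is a subvariety with real points of one of two kinds:
\begin{itemize}
\item a \emph{wall} $E$, that is, a $\sigma$-stable component of $\Sigma$. We put $v_E=\ord_E$;
\item an \emph{axis} $Y$, that is, a component of $A\cap\sigma A$, where $A\neq\sigma A$ is a component of $\Sigma$. We fix the choice of $A$ and put $v_Y=\ord_A+\ord_{\sigma A}$ and $\iota_Y=\ord_A-\ord_{\sigma A}$.
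\end{itemize}
Near any point, $X(\R)$ has coordinates in which each wall is given by the vanishing of a real coordinate $t$, and each axis by the vanishing of a complex coordinate $z$, a local equation of $A$. For a face $Z$ write $r_Z=|t|$ or $|z|$. Cutting along the walls and taking polar coordinates around the axes, we obtain a compact manifold with corners $M$ whose interior is $U(\R)$. Its boundary piece $M_Z$ is generically a double cover of $Z(\R)$ for a wall, and a circle bundle over $Z(\R)$ for an axis. For $g\in\mathcal U$, both $\dd\arg g$ and $\log|g|-\sum_Z v_Z(g)\log r_Z$ are smooth in each chart of $M$.

Given a list $h=(h_1,\dots,h_N)$ of $\sigma$-invariant elements of $\mathcal U$, consider the linear forms $\ell_Z(s)=\sum_jv_Z(h_j)s_j$.

\begin{defn}
The triple $(X,\Sigma,h)$ is a \emph{frame} if, for every set $I$ of faces with a common real point (including the empty set), there is $s\in\R^N$ such that $\ell_Z(s)=0$ for $Z\in I$, and $\ell_Z(s)>0$ for every other face that meets $\bigcap_{Z'\in I}Z'$ in a real point.

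A \emph{refinement} is a frame $(X',\Sigma',h')$ with a birational morphism $X'\to X$, such that $\Sigma'$ contains the exceptional locus and the preimage of $\Sigma$, and $h'$ begins with $h$.

An element of $\B_{\C(X)}(w)$ is \emph{adapted} to the frame if it is a sum of terms whose factors lie in $\mathcal U$, and whose arguments are morphisms $f:X_\C\to\PP^1$ with $f$ and $1-f$ invertible on $U_\C$.
\end{defn}

In a frame, the forms $\ell_Z$ of the faces through one real point are linearly independent.

The list selects a uniformizer for each face $Z$. Let $j=j(Z)$ be the least index with $v_Z(h_j)\neq0$, and put
\[
\pi_Z=h_j^{1/v_Z(h_j)},\qquad p_Z(g)=g\,\pi_Z^{-v_Z(g)},\qquad s_Z(g)=p_Z(g)|_Z .
\]
For an axis, $s_Z$ is defined on the kernel of $\iota_Z$ in $\mathcal U$, which contains all the $h_l$. Let $h_Z=(s_Zh_l)_{l\neq j}$, and let $\Sigma_Z$ be cut out on $Z$ by the components of $\Sigma$ that do not contain $Z$.

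\begin{lem}\label{frames}
Each $(Z,\Sigma_Z,h_Z)$ is a frame. Every real variety is dominated birationally by a frame. Every frame has a refinement to which a given element is adapted and whose divisor contains a given divisor.
\end{lem}

\begin{proof}
The faces of $Z$ are the components with real points of the smooth varieties $Z\cap Z'$, where $Z'$ is another face. The corresponding linear form is the restriction of $\ell_{Z'}$ to $\ker\ell_Z$, in the coordinates $(s_l)_{l\neq j}$. So the condition for $Z$ follows from the condition for the sets $I$ containing $Z$.

For the other statements, Hironaka's theorem gives the variety and the divisor, and it remains to lengthen the list. Let $B$ be the sum of a $\sigma$-orbit of components. Choose a real divisor $L$ with $L$ and $L+B$ very ample, and let $H_1\in|2L|$ and $H_2\in|2L+2B|$ be cut out by general positive definite quadrics. They have no real points, and by Bertini's theorem we may add them to the divisor. Append a real function $h_B$ with divisor $2B+H_1-H_2$, for each of the original orbits $B$. If $s$ is supported on the new indices, then $\ell_Z(s)$ is a positive multiple of $s_B$, where $B$ is the orbit defining $Z$. Distinct faces that meet come from distinct orbits, so the condition holds.
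\end{proof}

\subsection{Chains and their boundaries}

A \emph{chain} $\gamma$ on a frame is a rational combination of oriented components of $U(\R)$. Let $\partial_Z\gamma$ be the part of its boundary that lies in $M_Z$. For a wall, let $\gamma_E$ be the image of $\partial_E\gamma$ in $E$. For an axis, define $\gamma_Y$ by writing locally $\partial_Y\gamma=\gamma_Y\times S^1$, with the circle oriented by $\arg z$. In both cases $\gamma_Z$ is a chain on the frame $Z$.

A real rational $d$-form $\Omega$ with divisor supported in $\Sigma$ orients all of $U(\R)$. We denote this chain by $[\Omega]$. The computation of such boundaries by residues is familiar in real algebraic geometry (compare \cite{Sc}).

From now on $P$ is irreducible, involves $x_n$, and is not a multiple of $x_n$. Write $x'=(x_1,\dots,x_{n-1})$ and $\alpha_P=x_n\wedge x_1\wedge\dots\wedge x_{n-1}$. Consider the equations
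\begin{equation}\label{double}
P(x',x_n)=0,\qquad \overline P(1/x',x_n^*)=0,
\end{equation}
with the real structure $\sigma x_j=1/x_j$ for $j<n$ and $\sigma x_n=x_n^*$. Over a dense open set of the $x'$-space they define a finite \'etale cover, whose real points are the zeros of $P$ with $x'\in\TT^{n-1}$. For each component with real points, choose a frame on which the $x_j$ are morphisms to $\PP^1$. We require $\Sigma$ to contain the divisors of the $x_j$, of $\Theta=\bigwedge_{j<n}\dd x_j/(\ii x_j)$, and of $x_nx_n^*-1$. Components on which the last function vanishes identically are discarded. The \emph{Deninger chain} $\Gamma$ is the region $|x_n|>1$ on these frames, oriented by $\Theta$.

\begin{prop}\label{domains}
We have $\Gamma=\frac12[\Theta]+\frac12[(x_nx_n^*-1)\Theta]$. Moreover:
\begin{enumerate}
\item If $\Omega=t^m\dd t\wedge\Omega'$ along a wall $E$, with $m=\ord_E\Omega$, then $[\Omega]_E=-2[\Omega'|_E]$ for odd $m$, and $[\Omega]_E=0$ for even $m$.
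\item If $\Omega=(z\,\sigma z)^m\,\ii\dd z\wedge\dd\sigma z\wedge\Omega'$ along an axis $Y$, with $m=\ord_A\Omega$, then $[\Omega]_Y=(-1)^{d-1}[\Omega'|_Y]$.
\end{enumerate}
Here the frame of the face is refined so as to contain the divisor of the new form.
\end{prop}

\begin{proof}
The first formula is clear. On a wall, the side $t>0$ contributes $-[\Omega'|_E]$ and the side $t<0$ contributes $(-1)^m[\Omega'|_E]$. Near an axis, the orientation is that of $\dd|z|\wedge\dd\arg z\wedge\Omega'$. So the boundary is oriented by $-\dd\arg z\wedge\Omega'=(-1)^{d-1}\Omega'\wedge\dd\arg z$.
\end{proof}

Thus all the successive domains are determined by orders of vanishing and leading coefficients of explicit forms. On $x_nx_n^*=1$, equations (\ref{double}) become Maillot's equations $P(x)=\overline P(1/x)=0$.

\subsection{Restriction of symbols to faces}

For adapted elements we define
\[
b_E(\{f\}_k\otimes G)=\{f|_E\}_k\otimes s_EG,\qquad b_Y(\{f\}_k\otimes G)=\{f|_Y\}_k\otimes s_YG_1,
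\]
and similarly in top degree. In the second formula $G=G_0+G_1\wedge u$, where $\iota_Y(u)=1$ and the factors of $G_0$ and $G_1$ lie in $\ker\iota_Y$. (If $\iota_Y$ vanishes on $\mathcal U$, then $b_Y=0$.) So $b_E$ is a specialization, while $b_Y$ lowers the weight and the degree by one. The result is adapted to the frame of the face.

\begin{lem}\label{square}
The maps $b_Z$ commute with $\delta$ and with $\alpha\mapsto\alpha^+$. If $T$ is a face of $Z$ cut out by another face $Z'$, then
\[
(\gamma_Z)_T\otimes b_Tb_Z\alpha+(\gamma_{Z'})_T\otimes b_Tb_{Z'}\alpha=0 .
\]
\end{lem}

\begin{proof}
Consider a term with argument $f$. If $f|_Z\neq0,1,\infty$, then $f$ and $1-f$ are units at the generic point of $Z$, and $b_Z\delta=\delta b_Z$ is clear. Otherwise both sides vanish. For $k\geq3$ this is because $\{f|_Z\}_{k-1}=0$ or $f|_Z=1$. For $k=2$ it is because $f\wedge(1-f)$ can be written with one of $f$, $1-f$, $1-1/f$ as a factor, chosen so that it restricts to $1$. Compatibility with $+$ follows from $b_E\sigma=\sigma b_E$ and $b_Y\sigma=-\sigma b_Y$.

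Now put $V_l=(v_Z(h_l),v_{Z'}(h_l))$. Let $j$ be the least index with $V_j\neq0$, and $j'$ the least index with $V_{j'}$ not proportional to $V_j$. If we restrict first to $Z$ and then to $T$, the indices used are $j$ and then $j'$ when $v_Z(h_j)\neq0$, and $j'$ and then $j$ otherwise. In either case the composite of the two projections is the projection of $\mathcal U$ onto $\ker v_Z\cap\ker v_{Z'}$ along the span of $h_j$ and $h_{j'}$. This is symmetric in $Z$ and $Z'$, and it commutes with contraction by any $\iota_Y$. Hence $b_Tb_Z=b_Tb_{Z'}$, unless both faces are axes, in which case the sign is reversed.

The identity $\partial^2=0$ in $M$ gives $(\gamma_Z)_T=-(\gamma_{Z'})_T$, again unless both faces are axes, in which case exchanging the two circles reverses the sign.
\end{proof}

\section{A Stokes formula}

\subsection{Regularized integrals}

Call a form on $M$ \emph{logarithmic} if it is locally a polynomial in the $\log r_Z$ and $\dd\log r_Z$ with smooth forms as coefficients. By (\ref{shape}) and the local description of $\LL_k$, the form $\eta(\alpha)$ is logarithmic when $\alpha$ is adapted.

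For a logarithmic $d$-form $\omega$, the integral
\[
J(\omega;s)=\int_\gamma|h|^s\omega,\qquad |h|^s=\prod_j|h_j|^{s_j},
\]
converges on the nonempty open set where all $\mathrm{Re}\,\ell_Z(s)>0$. A partition of unity and integration by parts in the $r_Z$ continue it meromorphically to $\C^N$. Near the origin its poles lie on the hyperplanes $\ell_Z=0$.

\begin{defn}
The regularized integral $\int^h_\gamma\omega$ is the mean value of $J(\omega;s)$ over the torus $|s_j|=\varepsilon_j$, where $\varepsilon_1$ and all the ratios $\varepsilon_{j+1}/\varepsilon_j$ are sufficiently small.
\end{defn}

On such a torus each $\ell_Z$ is dominated by its first nonzero term. So the torus contains no pole, and the mean does not depend on the radii.

\begin{lem}\label{invariance}
The regularized integral does not change under refinement. It is the ordinary integral if $\omega$ is square integrable on the support of $\gamma$, for a smooth metric on $X(\R)$.
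\end{lem}

\begin{proof}
By H\"older's inequality, the set where the integral $J$ converges absolutely is convex. So on the interior of that set the continuation is given by the integral. Also, small complex powers of the modulus of a nonzero rational function are square integrable on $X(\R)$. If $\omega$ is square integrable, then $s=0$ is an interior point, and the second statement follows.

For a refinement, let $J'(s,s')$ be the new function, where $s'$ denotes the new variables. Choose a real $s_0$ with all $\ell_Z(s_0)$ so large that $|h|^s\omega$ is bounded for $s$ near $s_0$. Then $J'$ is holomorphic near $(s_0,0)$, and $J'(s,0)=J(\omega;s)$. In particular, no hyperplane containing $\{s'=0\}$ is a pole of $J'$. The other polar hyperplanes miss the product of the $s$-torus with the $s'$-polydisc. Averaging over $s'$ therefore sets $s'=0$.
\end{proof}

For an adapted $\alpha\in\B^{d+1}_{\C(X)}(w)$ we put
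\[
\langle\gamma,\alpha\rangle=\frac{1}{(2\pi\ii)^{w-1}}\int_\gamma^h\eta(\alpha)=\langle\gamma,\alpha^+\rangle .
\]
By (\ref{unit}), $\eta(\alpha_P)=\ii^{n-1}\log|x_n|\,\Theta$ on $\Gamma$. This form is square integrable, so Jensen's formula gives Deninger's identity
\begin{equation}\label{jensen}
m(P)-m(P^*)=\langle\Gamma,\alpha_P\rangle,
\end{equation}
where a sum over the frames carrying $\Gamma$ is understood.

\subsection{The formula}

\begin{thm}\label{stokes}
Let $\gamma$ be a chain on a frame of dimension $d$, with $1\leq d<w$, and let $\Delta\in\B^d_{\C(X)}(w)$ be adapted. Then
\[
\langle\gamma,\delta\Delta\rangle=\sum_Z\langle\gamma_Z,b_Z\Delta\rangle,
\]
where $Z$ runs over the walls and the axes.
\end{thm}

\begin{proof}
Let $\psi$ be a logarithmic form. Near an interior point of $M_Z$ we may use $r=|\pi_Z|$ as a boundary coordinate. Modulo terms containing $\dd r$, write $\psi=\sum_q\psi_q(r)\log^qr$, where the $\psi_q(r)$ are forms in the other coordinates, smooth up to $r=0$. Put $\rho_Z\psi=\psi_0(0)$. This is determined by the asymptotics of $\psi$ on the level sets of $r$, it is logarithmic on $M_Z$, and $\rho_Z$ respects products. We first prove that, for $\psi$ of degree $d-1$,
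\begin{equation}\label{analytic}
\int_\gamma^h\dd\psi=\sum_Z\int_{\partial_Z\gamma}^{h_Z}\rho_Z\psi,
\end{equation}
where the integrals on $M_Z$ are regularized in the same way.

By linearity we may assume that $\psi$ is supported in one chart, and consider only the faces through the center of that chart. Where all $\mathrm{Re}\,\ell_Z>0$, the integral of $\dd(|h|^s\psi)$ is zero. Hence, for all $s$,
\[
J(\dd\psi;s)=-\sum_js_jJ_j(s),\qquad J_j(s)=J(\dd\log|h_j|\wedge\psi;s).
\]
Fix $j$, and fix the other variables on their circles. The mean of $s_jJ_j$ over $|s_j|=\varepsilon_j$ is the sum of the residues of $J_j\dd s_j$ inside this circle. The form $\ell_Z$ has a zero there exactly when $j(Z)=j$. These zeros are distinct, because the $\ell_Z$ are linearly independent.

The residue at $\ell_Z=0$ is meromorphic in the other variables. We may therefore compute it where $\mathrm{Re}\,\ell_{Z'}>0$ for all $Z'\neq Z$. There only the integral transversal to $M_Z$ needs to be continued, and we can take the residue under the integral over $M_Z$. With $v=v_Z(h_j)$ we have
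\[
\dd\log|h_j|=v\frac{\dd r}{r},\qquad |h|^s=r^{\ell_Z(s)}\prod_{l\neq j}|p_Zh_l|^{s_l}.
\]
The last product is smooth up to $r=0$ and does not involve $s_j$. For a smooth function $a$ of compact support, the polar part of $v\int_0^\infty r^{\ell-1}a(r)\log^qr\dd r$ at $\ell=0$ is $v\,a(0)(-1)^qq!/\ell^{q+1}$. Since $\partial\ell_Z/\partial s_j=v$, its residue in $s_j$ is $a(0)$ for $q=0$, and zero for $q>0$. The outward normal is $-\partial/\partial r$, so the residue of $J_j\dd s_j$ equals
\[
-\int_{\partial_Z\gamma}\prod_{l\neq j}|s_Zh_l|^{s_l}\,\rho_Z\psi .
\]
Averaging over the other variables and summing over $j$ gives (\ref{analytic}).

Now take $\psi=\eta(\Delta)$. Since $\pi_Z$ is real, $\rho_Z$ replaces a factor $g$ by the restriction of $p_Zg$ to $M_Z$ in each of $\log|g|$, $\dd\log|g|$ and $\dd\arg g$. It replaces $f$ by $f|_Z$ in $\Lh_k(f)$ and $\Lh_{a,j}(f)$. When $f|_Z$ is $0$, $1$ or $\infty$, this follows from the local description of $\LL_k$, and the forms $\Lh_{a,j}(f)$ are sent to zero. For a wall we conclude that $\rho_E\eta(\Delta)=\eta(b_E\Delta)$.

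For an axis, write $\Delta=\Delta_0+\Delta_1\wedge u$ as in the definition of $b_Y$. Replacing $u$ by $(u/\sigma u)^{1/2}$, we may assume that $|u|=1$ on $U(\R)$. By (\ref{unit}),
\[
\rho_Y\eta(\Delta)=\rho_Y\eta(\Delta_0)+\eta(b_Y\Delta)\wedge\ii\dd\arg u .
\]
The first term is a $(d-1)$-form pulled back from $Y(\R)$, so it vanishes. The weights $|s_Yh_l|$ are constant on the circles, and $\ii\dd\arg u$ has integral $2\pi\ii$ on each of them. The contribution of $Y$ to (\ref{analytic}) is thus $2\pi\ii\int_{\gamma_Y}^{h_Y}\eta(b_Y\Delta)$, as required.
\end{proof}

There are two cases in which no regularization is needed. The forms $\Lh_{a,j}$ on $\PP^1(\C)$ grow at most like a power of a logarithm. So the same is true of $\eta(\alpha)$ along $\gamma$ if the factors of $\alpha$ are invertible on the closed support of $\gamma$. It is also true whenever $d=1$, since $\dd\arg g$ is bounded on a real curve. In both cases Lemma \ref{invariance} applies.

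\section{The three-variable case}

Let $P\in\Qb[x,y,z]$ be \emph{exact}, meaning that $x\wedge y\wedge z=\delta\Delta$ for some $\Delta\in\B_2(\Qb(V))\otimes\Qb(V)^*$. Choose a smooth projective model $S$ of $V$ on which $x$, $y$, $z$ and the arguments of $\Delta$ are morphisms to $\PP^1$. The closure of $\Gamma$ in $S(\C)$ is a semialgebraic chain, and its boundary is a finite sum $\sum_C\gamma_C$ of nonzero $1$-chains on irreducible curves $C\subset S$. We call these the \emph{boundary curves}. Those of positive geometric genus do not depend on $S$, since blowing up adds only rational curves.

For any curve $B\subset S$, let $\Delta_B$ be the specialization of $\Delta$ with respect to some uniformizer $t_B$, and let $\partial_B\Delta$ be the residue.

\begin{thm}\label{three}
For every exact $P\in\Qb[x,y,z]$,
\begin{equation}\label{eqthree}
4\pi^2(m(P^*)-m(P))=\LL_3(\xi)+\sum_j\theta_jD(\beta_j)+\sum_{\mathrm{genus}(C)>0}\int_{\gamma_C}\eta(\Delta_C),
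\end{equation}
where $\xi\in\B_3(\Qb)$, the $\beta_j$ lie in the Bloch group of weight two of $\Qb$, and the $\theta_j$ are real with $\e^{\ii\theta_j}\in\Qb$. The last sum may be omitted if $\Delta_C$ is in the image of $\delta$ for each boundary curve of positive genus.

In particular, it may be omitted if the closure of $V$ in $(\PP^1)^3$ has only rational singularities and $\{P(x,y,z)=\overline P(1/x,1/y,1/z)=0\}$ is a finite union of rational curves.
\end{thm}

\begin{proof}
Let $\mathcal M$ be the group of all sums $\sum\theta_jD(\beta_j)$ as in the statement. Call $\beta\in\B_2(\Qb)$ \emph{good} if $\delta\beta$ is fixed by complex conjugation. Then $\beta^+=\frac12(\beta-\bar\beta)$ is in the Bloch group and $D(\beta)=D(\beta^+)$. By (\ref{omega}),
\begin{equation}\label{angle}
\int\eta(\beta\otimes g)=-D(\beta)\int\dd\arg g\ \in\mathcal M
\end{equation}
on any semialgebraic path defined over the real algebraic numbers, for any rational function $g$ over $\Qb$.

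Let $p\in S(\Qb)$ satisfy $|x(p)|=|y(p)|=1$, and let $B$ be a curve through $p$. Then
\begin{equation}\label{resB}
\delta\partial_B\Delta=\ord_B(z)\;x\wedge y .
\end{equation}
Conjugation inverts $x(p)$ and $y(p)$, so the value $\partial_B\Delta(p)$ is good.

Choose the frames of $\Gamma$ over the real algebraic numbers, with $\Delta$ adapted and with morphisms $\phi$ to $S$. By (\ref{jensen}) and Theorem \ref{stokes},
\[
4\pi^2(m(P^*)-m(P))=\sum_E\int_{\Gamma_E}\eta(b_E\Delta)-2\pi\sum_Y\Gamma_Y\,D(b_Y\Delta).
\]
Suppose that a face is mapped to a point $p$. Decompose the factors of $\Delta$ in the local ring at $p$ into units and local equations $t'_B$ of curves $B$ through $p$. We find
\[
b_Y\Delta=\sum_B\iota_Y(t'_B)\,\partial_B\Delta(p),\qquad b_E\Delta=\text{constant}+\sum_B\partial_B\Delta(p)\otimes s_E(t'_B).
\]
These faces contribute elements of $\mathcal M$.

If a wall $E$ is mapped onto a curve $B$, then $b_E\Delta=\phi^*\Delta_B+\beta\otimes s_E(t_B)$ with $\beta=\phi^*\partial_B\Delta$. The forms $\dd D(\beta)$ and $\Lh_{1,1}(\beta)$ depend only on $\delta\beta$. By (\ref{resB}) they vanish on $E(\R)$, where $|x|=|y|=1$. So $D(\beta)$ is locally constant there, and the second term again contributes an element of $\mathcal M$. Since $\phi_*$ commutes with boundaries,
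\[
4\pi^2(m(P^*)-m(P))\equiv\sum_C\int_{\gamma_C}\eta(\Delta_C)\pmod{\mathcal M}.
\]

Let $C$ be a rational boundary curve. We claim that $\Delta_C$ can be changed into a cocycle without changing its integral modulo $\mathcal M$.

Suppose first that $x$ and $y$ are constant on $C$. They have modulus one there. Since $K_2(\Qb)=0$, we have $x\wedge y=\delta\beta_0$ on $C$ with $\beta_0$ good. We subtract $\beta_0\otimes z_C$, where $z_C$ is the specialization of $z$.

Otherwise, $(x,y):S\to(\PP^1)^2$ is a finite branched cover near all but finitely many points of $C$. If $|z|\neq1$ at such a point, then $\Gamma$ is locally either zero or the full preimage of the cycle $\TT^2$, and has no boundary. Hence $\gamma_C$ lies over $\TT^3$. The image $C_0$ of $C$ under $(x,y,z)$ is therefore stable under $p\mapsto1/\bar p$. This gives $C_0$ a real structure $\sigma$ that inverts $x$, $y$ and $z$. The curve $C_0$ is rational, and $K_3^M(\Qb(t))=0$ by Milnor's exact sequence. So $x\wedge y\wedge z=\delta\Delta_0$ on $C_0$. The element $\frac12(\Delta_0-\sigma\Delta_0)$ has the same differential, and its form $\eta$ vanishes on $\TT^3$. We subtract it, and the claim is proved.

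By Theorem \ref{rud}, a cocycle on a rational curve with coordinate $t$ has the form
\[
\delta\Big(\sum_ir_i\{f_i\}_3\Big)+\sum_a\beta_a\otimes(t-a)+\text{constant},\qquad \delta\beta_a=0 .
\]
By (\ref{angle}), its integral is congruent modulo $\mathcal M$ to $\sum_ir_i\LL_3(f_i)$ evaluated on $\partial\gamma_C$. This proves (\ref{eqthree}). On a curve of any genus, an element in the image of $\delta$ integrates to trilogarithms in the same way.

Finally, a resolution of rational singularities contracts only rational curves, and maps the other curves birationally onto their images. In that situation $x$ and $y$ cannot both be constant on a boundary curve of positive genus. By what we saw above, such a curve is birational to a curve satisfying Maillot's equations.
\end{proof}

\subsection{The case of a family of resultants}

We illustrate Theorem \ref{stokes} with the main example of \cite{L}, first computed in \cite{DL}:
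\[
z=\frac{(1-x)^a(1-y)^b}{(1-xy)^{a+b}},\qquad a,b\geq1.
\]
Put $t=\frac{1-x}{1-xy}$ and $\bar t=\sigma t$. Then $x=\frac{1-t}{1-\bar t}$, $y=\bar t/t$ and $|z|=|t|^a|1-t|^b$, where $|g|$ stands for $(g\,\sigma g)^{1/2}$. Expanding gives
\[
x\wedge y+|t|^2\wedge|1-t|^2=2\,\delta(\{t\}_2+\{\bar t\}_2).
\]
Hence $\alpha_P^+=x\wedge y\wedge|z|=\delta\Delta$ with $\Delta=2(\{t\}_2+\{\bar t\}_2)\otimes|z|$. This element vanishes on $|z|=1$, and the faces on which $t$ is constant contribute nothing. The only wall left is $t=\bar t$, where $\Delta$ becomes $4\,\delta(a\{t\}_3-b\{1-t\}_3)$.

The form $\Theta$ gives the standard orientation on the upper half-plane and the opposite one on the lower half-plane. So the chain on this wall is twice the arc from $t_+$ through $\infty$ to $t_-$, where $t_+>1$ and $t_-<0$ are the real solutions of $|z|=1$. We recover the known value
\[
m(P)=\frac{2}{\pi^2}\Big[a\LL_3(t)-b\LL_3(1-t)\Big]_{t=t_-}^{t=t_+}.
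\]
With this primitive, the whole measure comes from the exceptional curve over $x=y=1$. So exceptional faces cannot be ignored.

\subsection{An example with a residue}\label{ex3}

Take $P=1-xy-z$, and put $u=xy$ and $\zeta=\e^{\pi\ii/3}$. Maillot's curve consists of the two components $u=\zeta$ and $u=\bar\zeta$. The function
\[
g=\frac{(u-\bar\zeta)x-(u-\zeta)}{\zeta-\bar\zeta}
\]
equals $x$ on the first and $1$ on the second. Since $\delta\{\zeta\}_2=\delta\{\bar\zeta\}_2=0$, we have $x\wedge y\wedge z=u\wedge(1-u)\wedge x=\delta\Delta$ with
\[
\Delta=(\{u\}_2-\{\zeta\}_2)\otimes g+(\{u\}_2-\{\bar\zeta\}_2)\otimes\frac xg .
\]
Expand both differences by (\ref{five}). On either component, each of the six resulting terms has its argument or its factor equal to $1$. Thus (\ref{cond}) holds term by term with $\Delta_2=0$, and (\ref{concl}) would give $m(P)=0$. This contradicts (\ref{smyth}).

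Theorem \ref{stokes} supplies the missing term. The curve $g=0$ crosses $\Gamma$ at the single point $(x,u)=(\zeta,-1)$, which is an axis $Y$. We have $b_Y\Delta=-2\{\zeta\}_2$. Also $\Gamma_Y=-1$, because $g$ has winding number $1$ along $\partial\Gamma$. The contribution of $Y$ is $2\ii D(\zeta)/(2\pi\ii)=D(\zeta)/\pi$, in agreement with (\ref{smyth}).

\section{The $n$-variable case}

\subsection{A counterexample}

In four or more variables, the residues can carry an elliptic L-value.

\begin{thm}\label{counter}
Let $n\geq4$ and $P=(1+x_1)(1+x_2)+x_3\cdots x_n$. There is a solution of $\alpha_P=\delta\Delta_1$ in which every term is defined at the generic point of Maillot's variety $S_2$ and restricts to zero there. Hence (\ref{cond}) holds term by term with $\Delta_2=\dots=\Delta_{n-1}=0$, and $\xi=0$. However,
\[
m(P)-m(P^*)=-2\mathrm{L}'(E_{15},-1)\neq0 .
\]
\end{thm}

\begin{proof}
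The last formula follows from (\ref{brunault}) by a monomial change of variables. Put $x=x_1$, $y=x_2$, $w=x_3$ and $z=x_3\cdots x_n=-(1+x)(1+y)$. Then $\alpha_P=\pm x\wedge y\wedge z\wedge w\wedge x_4\wedge\dots\wedge x_{n-1}$, so it suffices to treat $x\wedge y\wedge z\wedge w$ over $\C(x,y,w)$. The variety $S_2$ is given by
\[
q(x,y)=(1+x)^2(1+y)^2-xy=0 .
\]
Over $F_0=\C(x)$ this is an irreducible quadratic equation in $y$, with discriminant $-x(4x^2+7x+4)$. Let $F=F_0[y]/(q)$; the two roots in $F$ are $y$ and $y^{-1}$. Let $\mathcal O\subset\C(x,y,w)$ be the local ring at $q=0$. Its residue field is $F(w)$.

The element $\Delta_0=\{-y\}_2\otimes x-\{-x\}_2\otimes y$ satisfies $\delta\Delta_0=x\wedge y\wedge z$. Since $z^2=xy$ in $F$, its reduction $c$ is a cocycle (the one studied in \cite{L2}). By Theorem \ref{rud} there is a cocycle $\Xi\in\B^3_{F_0(t)}(4)$ whose residue is the class of $c$ at $q(x,t)=0$, and the zero class at all other finite places. Now apply the same theorem over $F$, and substitute
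\begin{equation}\label{subst}
t=y^{-1}+(y-y^{-1})\lambda .
\end{equation}
We find that over $F(\lambda)$ the cocycle $\Xi$ is cohomologous to
\[
c\wedge(1-\lambda)+c'\wedge\lambda+e,
\]
where $c'$ is the conjugate of $c$ over $F_0$ and $e$ is defined over $F$.

For a nonconstant $\lambda\in\Q(w)$, formula (\ref{subst}) embeds $F_0(t)$ in $\mathcal O$, because the reduction of $t$ is transcendental over $F_0$. Let $\Xi_\lambda$ be the image of $\Xi$. The reduction of $\Xi_\lambda+\Xi_{1/\lambda}$ is cohomologous to $c\wedge\frac{(1-\lambda)^2}{\lambda}+2e$. The function $\frac{(1-\lambda)^2}{\lambda}$ equals $\frac{w^2}{1-w}$ for $\lambda=1-w$, and $\frac{1}{w(w-1)}$ for $\lambda=1-\frac1w$. Therefore the cocycle
\[
\Xi'=\tfrac13\left(\Xi_{1-w}+\Xi_{1/(1-w)}-\Xi_{1-1/w}-\Xi_{w/(w-1)}\right)
\]
reduces to $c\wedge w$ up to a coboundary. Coboundaries lift to $\mathcal O$. Correcting $\Delta_0\wedge w-\Xi'$ by such a lift, we obtain $\Delta_1$ with $\delta\Delta_1=x\wedge y\wedge z\wedge w$ and with reduction zero. All its factors lie in $\mathcal O^*$, and so do $f$ and $1-f$ for all its arguments $f$.

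It remains to arrange that each term vanishes. Let $\mathcal N$ be the span of the terms with factors in $\mathcal O^*$ for which the argument or one of the factors reduces to $1$. By (\ref{five}), the class of a term modulo $\mathcal N$ depends only on the reductions of its argument and its factors. Moreover, five-term relations over $F(w)$ lift to $\mathcal O$. Lifting thus gives a well-defined map from $\B^3_{F(w)}(4)$ to $\B^3_{\C(x,y,w)}(4)/\mathcal N$, which sends the reduction of $\Delta_1$ to the class of $\Delta_1$. Hence $\Delta_1\in\mathcal N$.
\end{proof}

\subsection{Regular primitives}

We now make the varieties in (\ref{cond}) precise. Let $S_1$ be any projective model of $V$, and let $\gamma_1$ be the closure of $\Gamma$ in it. Given a semialgebraic $(n-k)$-chain $\gamma_k$ in $S_k(\C)$, cut $\partial\gamma_k$ into connected Nash manifolds. Each piece has an irreducible Zariski closure of dimension at most $n-k-1$. For each closure that occurs, choose a projective variety with a birational morphism onto it, for instance its normalization. Let $S_{k+1}$ be the disjoint union of these varieties, and let $\gamma_{k+1}$ be obtained by lifting each piece to the model of its own closure.

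We say that $\Delta_k$ is \emph{regular along} $\gamma_k$ if it is written with arguments that are morphisms to $\PP^1$, and factors that are invertible, at every point of the closed support of $\gamma_k$. The arguments may take the values $0$, $1$, $\infty$, and $S_k$ may be singular.

\begin{thm}\label{regular}
Let $n\geq3$. Assume that (\ref{cond}) holds, with each $\Delta_k$ regular along $\gamma_k$. Then (\ref{concl}) holds with $\xi=\Delta_{n-1}(\partial\gamma_{n-1})$, and $\delta\xi=0$.
\end{thm}

\begin{proof}
View $S_k(\C)$ as the real locus of the Weil restriction of $S_k$. Take the real Zariski closure of each piece of $\gamma_k$ and resolve it. By Lemma \ref{frames}, we can then write $\gamma_k=\sum\phi_*\gamma$. Here the $\gamma$ are chains on frames of dimension $n-k$, each $\phi$ is a morphism onto a component of $S_k$, and $\phi^*\Delta_k$ is adapted. For $k=1$ we use frames of $\Gamma$.

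A face $Z$ with $\gamma_Z\neq0$ meets the closed support of $\gamma$, where the factors are invertible. So the axes contribute nothing to Theorem \ref{stokes}, and $b_E$ is the plain restriction. By the remarks following that theorem, all the integrals are ordinary ones. Since $\sum\phi_*\gamma_E=\partial\gamma_k$, we get
\[
\int_{\gamma_k}\eta(\delta\Delta_k)=\int_{\partial\gamma_k}\eta(\Delta_k).
\]
For $k\leq n-2$ the right-hand side is $\int_{\gamma_{k+1}}\eta(\delta\Delta_{k+1})$, and for $k=n-1$ it is $\Lh_n(\xi)$. Together with (\ref{jensen}), this gives (\ref{concl}).

Specialization commutes with $\delta$. So $\delta\xi$ is the value of $\Delta_{n-2}$ on the image of $\partial\gamma_{n-1}$ in $S_{n-2}$. That image is $\partial\partial\gamma_{n-2}=0$.
\end{proof}

\subsection{Arbitrary primitives}

We now drop the regularity assumption. A \emph{cell} of dimension $d$ and weight $w>d$ consists of a frame of dimension $d$, a nonzero chain $\gamma$, and an adapted $\alpha\in\B^{d+1}_{\C(X)}(w)$. We start with the cells $(\Gamma,\alpha_P)$ and repeat the following step for each cell of positive dimension.
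\begin{quote}
Choose any $\Delta=\Delta^+\in\B^d_{\C(X)}(w)$, and a refinement to which it is adapted. The \emph{remainder} of the cell is $\nu=\alpha^+-\delta\Delta$. Its \emph{successors} are the cells $(\gamma_Z,b_Z\Delta)$, for the faces $Z$ of the refinement with $\gamma_Z\neq0$.
\end{quote}
The process ends with finitely many cells, whose chains are given by Proposition \ref{domains}. A cell of dimension zero and weight $k$ is a rational multiple of an element of $\B_k(\C)$. Let $\xi_k$ be the sum of these elements.

Call a remainder \emph{degenerate} if it has an expression, adapted to the frame $X$ of its cell, whose arguments and factors are pulled back by a real morphism from $X$ onto a variety of smaller dimension. In particular, zero is degenerate.

\begin{thm}\label{main}
Let $n\geq3$. For every $P$ and all choices above, $\xi_k=0$ unless $\frac{n+1}{2}\leq k\leq n$, and
\begin{equation}\label{eqmain}
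m(P)-m(P^*)=\sum_k\frac{\Lh_k(\xi_k)}{(2\pi\ii)^{k-1}}+\sum\langle\gamma,\nu\rangle,
\end{equation}
where the last sum is over the cells of positive dimension. If every remainder is degenerate, then the last sum vanishes and every $\xi_k$ lies in the Bloch group.
\end{thm}

\begin{proof}
By Lemma \ref{invariance} and Theorem \ref{stokes}, the value $\langle\gamma,\alpha\rangle$ of a cell is $\langle\gamma,\nu\rangle$ plus the sum of the values of its successors. Starting from (\ref{jensen}), we obtain (\ref{eqmain}). The weight drops only at an axis, where it drops by one and the dimension by two. Hence a cell of weight $k$ has $2(n-k)\leq n-1$.

Suppose that the remainders are degenerate. Then $\eta(\nu)$ is a $d$-form pulled back from a real locus of smaller dimension, so it vanishes. We have to show that $\delta\xi_k=0$.

For a cell $c$, put
\[
\Phi(c)=\sum_T\gamma_T\,b_T\alpha^+\ \in\bigoplus_k\B^2_\C(k),
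\]
where $T$ runs over the faces of its frame that are points. Let $\Phi'(c)$ be the same sum for $\delta\Delta$ on the chosen refinement. Both vanish unless $d$ is $1$ or $2$. By Lemma \ref{square}, $\sum_k\delta\xi_k=\sum_c\Phi'(c)$, and the sum of $\Phi$ over the successors of any one cell is zero.

For an initial cell $\Phi$ is zero too. This is clear if $n\geq4$. If $n=3$, then $b_Y\alpha_P$ is a multiple of $x_1(Y)\wedge x_2(Y)$, which has weight two and is fixed by $\sigma$, so $b_Y\alpha_P^+=0$. It is therefore enough to prove that $\Phi(c)=\Phi'(c)$.

If $d=1$, the remainder is constant and $\sum_T\gamma_T=0$. The refinement adds only points with $\gamma_T=0$, and does not change $\pi_T$ at the others. The equality follows.

Let $d=2$. The remainder comes from a point or from a real curve, which we may take to be smooth. An axis $Y$ maps to a real point, where there is a real uniformizer. So $\iota_Y$ vanishes on the factors of $\nu$, and $b_Y\nu=0$. It remains to compare the sums for the element $\delta\Delta=\alpha^+-\nu$, which is adapted to $X$, on $X$ and on the refinement $X'$.

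The map $X'\to X$ is a sequence of blow-ups of closed points. A real point of its exceptional locus lies on a wall, so it is not an axis. Hence an axis of $X'$ is either an axis of $X$, with the same contribution, or comes from a curve $A\not\subset\Sigma$, and then contributes zero.

Finally, let $Y$ be an axis of $X$ with $\gamma_Y\neq0$ that is blown up. Let $E\subset X'$ be the strict transform of the first exceptional curve over $Y$. A small circle around $Y$ covers $E(\R)$ twice, so $\gamma_E\neq0$ and $E$ carries a successor. The remainder of this successor is constant, so $\delta b_E\Delta$ is constant. On the other hand, $v_E=v_Y$ on $\mathcal U$, so
\[
\delta b_E\Delta=b_E\delta\Delta=\text{constant}+\tfrac12\,b_Y(\delta\Delta)\wedge u,
\]
where $u=z/\sigma z$ is a coordinate on $E_\C$. Taking the residue at $u=0$ gives $b_Y(\delta\Delta)=0$. Thus $Y$ contributed nothing, and $\Phi(c)=\Phi'(c)$.
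\end{proof}

When the remainders are degenerate and no axis contributes, only $\xi_n$ is left, and (\ref{eqmain}) is the conjectured formula (\ref{concl}). The example of Section \ref{ex3} has $\xi_3=0$ and $\xi_2=2\{\zeta\}_2$.

If $P$ and all the choices are defined over $\Qb$, the same proofs place the elements of Theorems \ref{regular} and \ref{main} in the Bloch groups of a number field $F$. By Beilinson and Deligne \cite{BD} and de Jeu \cite{dJ}, the Bloch group of weight $k$ maps to $K_{2k-1}(F)$, and under this map $\LL_k$ is the Borel regulator up to normalization. Borel's theorem then gives the link with zeta values anticipated in \cite[\S4]{L}. For instance, $\LL_k(\xi_k)\in\Q\,\zeta(k)$ if $F=\Q$ and $k$ is odd.

Like the conjecture, Theorems \ref{regular} and \ref{main} give a closed formula only once the primitives have been found. For $n\geq4$ we do not have a geometric criterion for their existence, as we had in Theorem \ref{three}. Our argument would need Theorem \ref{rud} in every degree, which is Goncharov's conjecture of homotopy invariance \cite{G1}.

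\begin{thebibliography}{BR-V02}

\bibitem[BD94]{BD} A. Beilinson, P. Deligne, Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs, {\em Motives}, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994, 97--121.

\bibitem[BR-V02]{BRV} D. W. Boyd, F. Rodriguez-Villegas, Mahler's measure and the dilogarithm (I), {\em Canad. J. Math.} {\bf 54} (2002), 468--492.

\bibitem[Bru23]{Br} F. Brunault, On the Mahler measure of $(1+x)(1+y)+z$, arXiv:2305.02992.

\bibitem[dJ95]{dJ} R. de Jeu, Zagier's conjecture and wedge complexes in algebraic $K$-theory, {\em Compositio Math.} {\bf 96} (1995), 197--247.

\bibitem[Den97]{D} C. Deninger, Deligne periods of mixed motives, $K$-theory and the entropy of certain $\mathbb{Z}^n$-actions, {\em J. Amer. Math. Soc.} {\bf 10} (1997), 259--281.

\bibitem[DPP23]{DPP} C. Dupont, E. Panzer, B. Pym, Regularized integrals and manifolds with log corners, arXiv:2312.17720.

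\bibitem[DL07]{DL} C. D'Andrea, M. N. Lal\'in, On the Mahler measure of resultants in small dimensions, {\em J. Pure Appl. Algebra} {\bf 209} (2007), 393--410.

\bibitem[Gon95]{G1} A. B. Goncharov, Geometry of configurations, polylogarithms, and motivic cohomology, {\em Adv. Math.} {\bf 114} (1995), 197--318.

\bibitem[Gon02]{G2} A. B. Goncharov, Explicit regulator maps on polylogarithmic motivic complexes, {\em Motives, polylogarithms and Hodge theory, Part I}, Int. Press, 2002, 245--276; arXiv:math/0003086.

\bibitem[GM21]{GM} A. Guilloux, J. March\'e, Volume function and Mahler measure of exact polynomials, {\em Compos. Math.} {\bf 157} (2021), 809--834.

\bibitem[Lal07]{L} M. N. Lal\'in, An algebraic integration for Mahler measure, {\em Duke Math. J.} {\bf 138} (2007), 391--422. Section numbers refer to arXiv:math/0609851.

\bibitem[Lal15]{L2} M. N. Lal\'in, Mahler measure and elliptic curve L-functions at $s=3$, {\em J. Reine Angew. Math.} {\bf 709} (2015), 201--218.

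\bibitem[Pen23]{Pe} R. Pengo, Mahler measure of successively exact polynomials (joint work with F. Brunault), abstract of a talk, XXXIIes Journ\'ees Arithm\'etiques, 2023.

\bibitem[R-V99]{RV} F. Rodriguez-Villegas, Modular Mahler measures I, {\em Topics in number theory}, Math. Appl. 467, Kluwer, 1999, 17--48.

\bibitem[Rud21]{R} D. Rudenko, The strong Suslin reciprocity law, {\em Compos. Math.} {\bf 157} (2021), 649--676; arXiv:1511.00520.

\bibitem[Sch95]{Sc} C. Scheiderer, Purity theorems for real spectra and applications, {\em Real analytic and algebraic geometry (Trento, 1992)}, de Gruyter, 1995, 229--250.

\bibitem[Smy81]{S} C. J. Smyth, On measures of polynomials in several variables, {\em Bull. Austral. Math. Soc.} {\bf 23} (1981), 49--63.

\bibitem[Tri23]{T1} T. H. Trieu, The Mahler measure of exact polynomials in three variables, arXiv:2310.06563.

\bibitem[Tri24]{T2} T. H. Trieu, The Mahler measure of exact polynomials and special L-values of $K3$ surfaces, arXiv:2412.00893.

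\end{thebibliography}
\end{document}
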